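# The asymptotics of the Erdős–Pach quasi-Ramsey number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $(\frac12+o(1))k\ln k$ vertices are necessary and sufficient to force, in a graph or its complement, an induced subgraph on $k$ vertices with minimum degree at least $(k-1)/2$. This answers a 1983 question of Erdős and Pach. For $q$ colours with arbitrary fixed degree shares, the answer is $(\frac q4+o(1))k\ln k$. For $r$-uniform hypergraphs and sets of size at least $k$, the order of magnitude is $k\ln k$, which improves the bound $k^{2r/(r+1)}$ of Kang, Patel and Regts.

## 1. Introduction

Fix integers $r,q\ge2$ and positive reals $\rho_1,\dots,\rho_q$ with sum $1$. All constants depend only on these data, and $k$ is always sufficiently large in terms of them.

Colour the $r$-subsets (*edges*) of a set $V$ with $q$ colours. For $v\in S\subseteq V$, let $d_c(v,S)$ be the number of edges of colour $c$ inside $S$ that contain $v$. Call $S$ **$\theta$-full** if, for some colour $c$,
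$$d_c(v,S)\ge(\rho_c+\theta)\binom{|S|-1}{r-1}\qquad\text{for all }v\in S.$$
For $\nu\ge0$, let $R_r(k,\nu)$ be the least $n$ such that every colouring on $n$ vertices has a $\nu k^{-(r-1)/2}$-full set of size at least $k$. Define $R_r^*(k,\nu)$ in the same way, with size exactly $k$.

### Previous results

Consider first $r=q=2$ and $\rho_1=\rho_2=\frac12$. Erdős and Pach [1] proved
$$\Omega(k\ln k/\ln\ln k)\le R_2(k,0)\le O(k\ln k).$$
Kang, Long, Patel and Regts [4] proved $R_2^*(k,0)=O(k\ln k)$, with a degree surplus of order $\sqrt{k/\ln k}$. Erdős and Pach asked whether $R_2^*(k,0)=\Omega(k\ln k)$; the question is recorded as open in [4, §5].

For general $q$ and $\rho$, Kang, Patel and Regts [6, Theorem 1] proved $R_2(k,\nu)\le C(\nu)k\ln k$ for fixed $\nu$. Extending work with Pach [5], they also treated hypergraphs. They showed that $k^{2r/(r+1)+O(s^2)}$ vertices force a set of some size $\ell\ge k$ with degree surplus $s\sqrt{\ell^{r-1}\ln\ell}$ [6, Theorem 2]. For $s=0$ and $r\ge3$, their lower bound is linear in $k$. I know of no later improvement of these bounds.

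### New results

There are constants $C,\gamma>0$ for which the following two theorems hold whenever $0\le\nu\le\gamma\sqrt k$.

**Theorem 1 (graphs).**
$$\frac q4k\ln k-Ck\ln\ln k\le R_2(k,\nu)\le R_2^*(k,\nu)\le\frac q4k\ln k+Ck\ln\ln k+Cke^{C\nu^2}.$$
In particular, for fixed $\nu$, both numbers equal $\frac q4k\ln k+O(k\ln\ln k)$.

Thus the optimal constant in [6, Theorem 1] is $q/4$, independently of $\rho$ and $\nu$, and the set can be taken to have exactly $k$ vertices.

**Theorem 2 (hypergraphs).** For every $r\ge2$,
$$\max\Big\{\frac{q(r-1)}{2r}k\ln k-Ck\ln\ln k,\ \gamma ke^{\gamma\nu^2}\Big\}\le R_r(k,\nu)\le Ck\ln k+Cke^{C\nu^2}.$$
In particular, $R_r(k,\nu)=\Theta(k\ln k)$ for fixed $\nu$.

The choice $\nu=r^{r-1}s\sqrt{\ln k}$ gives surplus at least $s\sqrt{\ell^{r-1}\ln\ell}$ for every $\ell\ge k$. So the bound $k^{2r/(r+1)+O(s^2)}$ of [6] improves to $O(k\ln k+k^{1+O(s^2)})$.

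The theorems also determine the order of the surplus that can be forced on exactly $k$ vertices of a graph. For fixed $\varepsilon>0$ and $(\frac q4+\varepsilon)k\ln k\le n\le e^{o(k)}$, it is $\sqrt{k\ln(n/k)}$.

Our construction has one further consequence. For a graph $G$ of density $p$, let $g(G)$ be the largest $\ell$ such that some $\ell$-vertex induced subgraph has minimum degree at least $p(\ell-1)$ or maximum degree at most $p(\ell-1)$. Let $g(N)$ be the minimum of $g(G)$ over $N$-vertex graphs. Falgas-Ravry, Markström and Verstraëte [3, Theorem 4] proved
$$\Omega(N/\ln N)\le g(N)\le O(N\ln\ln N/\ln N)$$
and asked for the order of magnitude.

**Corollary 3.** We have $g(N)\le(2+o(1))N/\ln N$. Hence $g(N)=\Theta(N/\ln N)$.

### Results used

Put $D_c(S)=e_c(S)-\rho_c\binom{|S|}r$, where $e_c(S)$ counts the edges of colour $c$ in $S$. Note that $\sum_cD_c(S)=0$. Besides Hoeffding's inequality, we use the following results.

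* **Discrepancy** ([6, Theorem 4], extending Erdős and Spencer [2]). There is $\gamma_0>0$ such that, for large $N$ and $(\ln N)/\gamma_0\le k\le N$, every colouring on $N$ vertices has a set $S$ with $|S|\le k$ and
$$|D_1(S)|\ge\gamma_0k^{(r+1)/2}\sqrt{\ln(N/k)}.\tag{1}$$
* **Spencer's theorem** [9]. There is an absolute constant $K_0$ with the following property. If a real matrix $A$ has at most $N$ rows, at most $N$ columns and entries in $[-1,1]$, then $\|A\chi\|_\infty\le K_0\sqrt N$ for some $\pm1$ vector $\chi$.
* **Markov's polynomial inequality.** If $\deg p\le r$, then $|p'(0)|\le2r^2\max_{[0,1]}|p|$.
* **The Knaster–Kuratowski–Mazurkiewicz (KKM) lemma.** Let $A_v$, $v\in V$, be closed subsets of a simplex with vertex set $V$. If every point $x$ lies in $A_v$ for some $v\in\operatorname{supp}x$, then the sets $A_v$ have a common point.

## 2. Lower bounds

Like Erdős and Pach, we use a random colouring with geometrically decaying biases. We choose the biases so that a weighted Hardy inequality is nearly tight, which allows much slower decay.

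### 2.1 The weights

Set
$$\eta=\frac1{\ln k},\quad\kappa=(1-6\eta)k,\quad w=\eta\kappa,\quad H=(1+\eta)^3\kappa,$$
$$B=\frac Hw,\quad\lambda=1-\frac1\kappa,\quad a=1-\frac1w.$$
Then $H\le(1-3\eta)k$ and $1\le B\le2\ln k$. Let
$$m=\Big\lfloor\frac{\kappa-1}r\Big(\frac{r-1}2\ln k-5r\ln\ln k\Big)\Big\rfloor=\frac{r-1}{2r}k\ln k-O(k\ln\ln k).$$
Since $\lambda\ge e^{-1/(\kappa-1)}$,
$$\lambda^{rm}\ge k^{-(r-1)/2}(\ln k)^{5r}.\tag{2}$$
For an $r$-set $I\subseteq[m]$ with largest element $j$, define
$$\omega(I)=\lambda^{rj}\Big(\prod_{i\in I\setminus\{j\}}\big(Ba^{j-i}\big)-1\Big).$$
Note that $|\omega(I)|\le\lambda^{rj}B^{r-1}$.

**Lemma 4.** Let $S\subseteq[m]$ and put $\delta=\lambda^{rm}k^r(\ln k)^{-2r-2}$.

(a) If $|S|\ge\eta k/q$, then $\sum_{I\subseteq S}\omega(I)\ge\delta$.

(b) If $|S|\ge(1-\eta)k$, then some $T\subseteq S$ satisfies $\sum_{I\subseteq S}|I\cap T|\,\omega(I)\le-\delta$.

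*Proof.* Let $(x_j)_{j\ge1}$ be the indicator sequence of $S$. For all $j\ge0$ put
$$X_j=\sum_{i\le j}x_i,\qquad Y_j=\frac1w\sum_{i\le j}a^{j-i}x_i\in[0,1].$$
For $j\in S$, the edges in $S$ with largest element $j$ have total weight
$$\lambda^{rj}\Big(P_j-\binom{X_{j-1}}{r-1}\Big),$$
where $P_j$ is the elementary symmetric polynomial of degree $r-1$ in the numbers $Ba^{j-i}$ with $i\in S$, $i<j$.

Expand $(HY_j)^{r-1}=\big(\sum_{i\in S,\,i\le j}Ba^{j-i}\big)^{r-1}$. At most $r^2X_j^{r-2}$ terms have a repeated index or use the index $j$, and each term is at most $B^{r-1}$. Thus
$$(HY_j)^{r-1}-r^2B^{r-1}X_j^{r-2}\le(r-1)!\,P_j\le H^{r-1}.\tag{3}$$

(a) For a bounded nonnegative sequence $Z$ with $Z_0=0$, put $\|Z\|=(\sum_{j\ge1}\lambda^{rj}Z_j^r)^{1/r}$. Shifting $Z$ one place to the right multiplies this norm by $\lambda$.

We have $x_j=wY_j-(w-1)Y_{j-1}$. Hölder's inequality therefore gives
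$$\sum_{j\in S}\lambda^{rj}Y_j^{r-1}\ge\big(w-(w-1)\lambda\big)\|Y\|^r\ge\|Y\|^r.$$
Summing the same identity gives $X_j=\sum_{i\le j}Y_i+(w-1)Y_j$. Since $\sum_{d\ge0}\lambda^d=\kappa$, the triangle inequality gives
$$\|X\|\le(\kappa+w)\|Y\|=(1+\eta)\kappa\|Y\|.$$
Also,
$$\sum_{j\in S}\lambda^{rj}X_{j-1}^{r-1}\le\frac1r\sum_{j\ge1}\lambda^{rj}(X_j^r-X_{j-1}^r)=\frac{1-\lambda^r}r\|X\|^r\le\frac{\|X\|^r}\kappa.$$
Because $H^{r-1}\ge(1+\eta)^{r+1}\kappa^{r-1}$, these three inequalities imply
$$\sum_{j\in S}\lambda^{rj}(HY_j)^{r-1}\ge(1+\eta)\sum_{j\in S}\lambda^{rj}X_{j-1}^{r-1}.$$
Together with (3), this yields
$$(r-1)!\sum_{I\subseteq S}\omega(I)\ge\sum_{j\in S}\lambda^{rj}\Big(\eta X_{j-1}^{r-1}-r^2B^{r-1}(X_{j-1}+1)^{r-2}\Big).$$
As $j$ runs through $S$, the value $X_{j-1}$ runs through $0,1,\dots,|S|-1$. After the first $O((\ln k)^r)$ terms, the bracket is at least $\frac\eta2X_{j-1}^{r-1}$. The sum is therefore at least $\Omega(\eta\lambda^{rm}|S|^r)-(\ln k)^{O(1)}$. By (2), this is $\Omega(\lambda^{rm}k^r(\ln k)^{-r-1})$, which proves (a).

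(b) Let $T$ consist of the largest $t=\lfloor k(\ln k)^{-2r}\rfloor$ elements of $S$, and let $j\in T$. Then
$$(r-1)!\binom{X_{j-1}}{r-1}\ge((1-2\eta)k)^{r-1}.$$
By (3) and $H\le(1-3\eta)k$, the edges in $S$ with largest element $j$ have total weight at most $-\Omega(\eta\lambda^{rj}k^{r-1})$.

Every other edge in $S$ containing $j$ contains a larger element of $T$. These edges have total weight at most
$$tm^{r-2}B^{r-1}\lambda^{rj}=O(\eta^3\lambda^{rj}k^{r-1}).$$
Summing over $j\in T$ gives at most $-\Omega(t\eta\lambda^{rm}k^{r-1})\le-\delta$. ∎

### 2.2 The colouring

Let $V$ be the disjoint union of copies $V_1,\dots,V_q$ of $[m]$. Put $n=qm$ and $\beta=(\min_c\rho_c)/(qB^{r-1})$. Colour the edges independently as follows.

* An edge $I\subseteq V_i$ gets colour $i$ with probability $\rho_i+(q-1)\beta\omega(I)$, and each colour $c\ne i$ with probability $\rho_c-\beta\omega(I)$.
* Every other edge gets colour $c$ with probability $\rho_c$.

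For $T\subseteq S\subseteq V$ put
$$Z_c(T,S)=\sum_{v\in T}\Big(d_c(v,S)-\rho_c\binom{|S|-1}{r-1}\Big).$$
This is a sum of at most $n^r$ independent variables, each with range at most $r$. By Hoeffding's inequality,
$$|Z_c(T,S)-\mathbb EZ_c(T,S)|\le rn^{(r+1)/2}\tag{4}$$
fails with probability at most $2e^{-2n}$. There are $q3^n$ triples $(c,T,S)$, so we may fix a colouring that satisfies (4) for all of them.

Let $|S|\ge k$ and let $c$ be a colour. If $|S\cap V_i|\ge\eta k/q$ for some $i\ne c$, take $T=S\cap V_i$ and apply Lemma 4(a). Otherwise $|S\cap V_c|\ge(1-\eta)k$, and we take $T$ from Lemma 4(b) applied to $S\cap V_c$. In both cases (2) gives
$$\mathbb EZ_c(T,S)\le-\beta\delta\le-\Omega\big(k^{(r+1)/2}(\ln k)^{2r-1}\big)\le-(r+10)n^{(r+1)/2}.$$
By (4), some $v\in T$ has
$$d_c(v,S)\le\rho_c\binom{|S|-1}{r-1}-10n^{(r-1)/2}.\tag{5}$$
Hence $R_r(k,\nu)\ge R_r(k,0)>qm$. This proves the lower bound in Theorem 1 and the first lower bound in Theorem 2.

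The second lower bound is the standard first-moment argument, as in [5, 6]. Colour the edges independently with distribution $\rho$. For $\ell\ge k$, Hoeffding's inequality shows that a given $\ell$-set is $\nu k^{-(r-1)/2}$-full with probability at most
$$q\exp\Big(-2\nu^2k^{1-r}\binom\ell r\Big)\le q\exp(-2r^{-r}\nu^2\ell).$$
On $\lfloor\frac k{2e}\exp(2r^{-r}\nu^2)\rfloor$ vertices, the expected number of such sets is at most $q\sum_{\ell\ge k}2^{-\ell}<1$.

*Proof of Corollary 3.* Fix $0<\varepsilon<1$. Use the biased colouring above with $r=q=2$, $\rho_1=\rho_2=\frac12$ and $k=\lceil(2+\varepsilon)N/\ln N\rceil$. For large $N$ we have $N<n\le2N$.

Let $U$ consist of the first $\lceil N/2\rceil$ vertices of $V_1$ and the first $\lfloor N/2\rfloor$ vertices of $V_2$. Let $G$ be the graph of colour $1$ on $U$, and let $p$ be its density. The biases in the two parts cancel, except for the edges through at most one vertex. So $|\mathbb EZ_1(U,U)|\le N$.

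Since $Z_1(U,U)=(p-\frac12)N(N-1)$, inequality (4) gives $|p-\frac12|(N-1)\le5\sqrt n$. Applying (5) in both colours now gives $g(G)<k$. ∎

## 3. The upper bound for hypergraphs

For $\theta>0$ and $U\subseteq V$, put
$$f_\theta(U)=\max_{c,\ S\subseteq U}\Big(D_c(S)-\theta\binom{|S|}r\Big).$$
A maximising set is $\theta$-full, since otherwise deleting one of its vertices would increase the value.

As in [1, 4, 6], we remove maximising sets one after another. To control this process in every uniformity we use Markov's inequality, in the way Nisan and Szegedy [8] used it for Boolean functions.

**Lemma 5.** Let $M=8qr^2$ and $K=M^r$. Suppose that $U$ contains no $\theta$-full set of size at least $k$, and that $f_\theta(U)\ge K\theta k^r$. Then deleting at most $Kk$ suitable vertices leaves a set $U'$ with $f_\theta(U')\le f_\theta(U)/2$.

*Proof.* Write $f=f_\theta(U)$. Repeatedly delete a maximising set of the current vertex set, $qM$ times in all. Each deleted set has fewer than $k$ vertices, and $qM\le K$.

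Suppose the final value still exceeds $f/2$. Then there are a colour $c$ and disjoint deleted sets $S_1,\dots,S_M$ with $D_c(S_i)>f/2$. Every $S\subseteq\bigcup_iS_i$ satisfies
$$D_{c'}(S)\le f+\theta(Mk)^r\le2f$$
for all colours $c'$. These discrepancies sum to zero, so $|D_c(S)|\le2qf$.

Select each $S_i$ independently with probability $t$, and let $p(t)$ be the expected value of $D_c$ on the union of the selected sets. An edge of $\bigcup_iS_i$ that meets exactly $j$ of the sets survives with probability $t^j$. So $p$ is a polynomial of degree at most $r$, and
$$p'(0)=\sum_iD_c(S_i)>Mf/2=4qr^2f.$$
But $|p|\le2qf$ on $[0,1]$, which contradicts Markov's inequality. ∎

**Proposition 6.** There are constants $C_1,\gamma_1>0$ with the following property. Let $1\le\mu\le\gamma_1\sqrt k$, $\theta=\mu k^{-(r-1)/2}$ and $\Gamma\ge2$. If
$$f_\theta(U)\le\Gamma\theta k^r\qquad\text{and}\qquad|U|\ge C_1k\ln\Gamma+ke^{C_1\mu^2},$$
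then $U$ contains a $\theta$-full set of size at least $k$.

*Proof.* Suppose not. Apply Lemma 5 at most $\lceil\log_2\Gamma\rceil\le3\ln\Gamma$ times, until $f_\theta<K\theta k^r$. If $C_1\ge3K$, at least $N=\lceil ke^{C_1\mu^2}\rceil$ vertices remain. Keep exactly $N$ of them.

Every set $S$ of at most $k$ remaining vertices has $D_c(S)\le(K+1)\theta k^r$ for all $c$. Hence
$$|D_1(S)|\le q(K+1)\mu k^{(r+1)/2}.$$
Choose $C_1\ge3K$ with $\gamma_0\sqrt{C_1}>q(K+1)$. Then choose $\gamma_1$ small enough that $\ln N\le\gamma_0k$. The last display now contradicts (1). ∎

*Proof of the upper bound in Theorem 2.* Take $\mu=\nu+1$ and $\theta=\mu k^{-(r-1)/2}$. We may assume $\gamma\le\gamma_1/4$. If $V$ has no $\theta$-full set of size at least $k$, then a maximising set has fewer than $k$ vertices, so $f_\theta(V)\le k^r$. Proposition 6 with $\Gamma=k^r$ gives
$$|V|<C_1rk\ln k+ke^{C_1(\nu+1)^2},$$
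as required. ∎

## 4. The sharp upper bound for graphs

Now let $r=2$. We work with fractional vertex sets. For a nonnegative vector $x\in\mathbb R^V$ write $|x|=\sum_vx_v$, and put
$$\Delta=\{x\in\mathbb R^V_{\ge0}:|x|=k\}.$$

The plan is as follows. Suppose there is no suitable $k$-set. A topological argument, which costs about $\frac14k\ln k$ vertices per colour, produces a large fractional set that can be made almost regular in each colour by a bounded reweighting. Almost regularity then forces the discrepancy on a large set to be close to the minimum allowed by (1). At that point Proposition 6 gives a contradiction at lower-order cost.

### 4.1 Two general lemmas

Spencer's theorem was used in [4] to obtain sets of size exactly $k$. We combine it with the digit-by-digit rounding of Lovász, Spencer and Vesztergombi [7]. By discarding the rows of vertices that leave the support, we make the error independent of $|V|$.

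**Lemma 7.** There is an absolute constant $C_0\ge1$ such that the following holds. Let $W\in[-1,1]^{V\times V}$ and $x\in\Delta\cap[0,1]^V$. Then there is a $k$-set $S\subseteq\operatorname{supp}x$ with
$$|(W\mathbf 1_S)_v-(Wx)_v|\le C_0\sqrt k\qquad\text{for all }v\in S.$$

*Proof.* Choose $h$ with $2^h\ge|V|$, and round each coordinate of $x$ up to a multiple of $2^{-h}$. This changes $|x|$ and each $(Wx)_v$ by at most $1$.

For $i=h,h-1,\dots,1$, do the following. The current vector $x'\in[0,1]^V$ has entries in $2^{-i}\mathbb Z$ and, by induction, $k\le|x'|\le2k$. Its support therefore has size at most $2^{i+1}k$. Take the rows of $W$ indexed by this support, together with an all-ones row. Restrict them to the columns $v$ for which $2^ix'_v$ is odd.

Spencer's theorem gives signs $\chi_v$ for these columns. After reversing all signs if necessary, we have $\sum_v\chi_v\ge0$. Add $2^{-i}\chi_v$ to each of these coordinates. The new vector lies in $[0,1]^V$, has entries in $2^{-(i-1)}\mathbb Z$, and has support contained in the old support.

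This step does not decrease $|x'|$. It changes $|x'|$, and $(Wx')_v$ for each $v$ in the support, by at most $2^{-i}K_0\sqrt{2^{i+2}k}$. Over all steps, including the initial rounding, the changes total at most $1+5K_0\sqrt k$. In particular, the bound $|x'|\le2k$ is maintained.

We end with the indicator vector of a set whose size lies between $k$ and $k+1+5K_0\sqrt k$. Delete arbitrary vertices until $k$ remain. The lemma holds with $C_0=2+10K_0$. ∎

**Lemma 8.** Let $\phi_0,\dots,\phi_q:\Delta\to\mathbb R^V_{\ge0}$ be continuous maps with $\operatorname{supp}\phi_i(x)\subseteq\operatorname{supp}x$. Let $m_0,\dots,m_q$ be nonnegative integers with $\sum_im_i<|V|$. Then there is $x\in\Delta$ such that, for every $i$, the vector $\phi_i(x)$ attains its maximum in more than $m_i$ coordinates.

*Proof.* Let $t_i(x)$ be the $(m_i+1)$-st largest coordinate of $\phi_i(x)$. Define the continuous map
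$$\Psi(x)_v=\sum_i\big(\phi_i(x)_v-t_i(x)\big)_+.$$
The support of $\Psi(x)$ lies in $\operatorname{supp}x$ and has size at most $\sum_im_i<|V|$. A zero of $\Psi$ is the point we want.

Put $A_v=\{x\in\Delta:\Psi(x)_v=\max_u\Psi(x)_u\}$. These sets are closed, and every $x$ lies in $A_v$ for some $v\in\operatorname{supp}x$. By the KKM lemma, there is $x$ at which all coordinates of $\Psi(x)$ are equal. At least one of them is zero, so $\Psi(x)=0$. ∎

### 4.2 Consequences of having no full set

Let
$$\Lambda=C\big(\ln\ln k+e^{C\nu^2}\big),\qquad|V|=n=\Big\lfloor\frac q4k\ln k+\Lambda k\Big\rfloor,$$
where $C$ is a large constant. Suppose, for a contradiction, that a colouring of the pairs of $V$ has no $\nu k^{-1/2}$-full set of size $k$.

Put $\mu=\nu+C_0$ and $\theta=\mu/\sqrt k$. Let $W_c$ be the symmetric matrix with zero diagonal whose $uv$ entry is $1-\rho_c$ if $uv$ has colour $c$, and $-\rho_c$ otherwise. With $J$ the all-ones matrix, put
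$$M_c=W_c-\theta J,\qquad F_c(x)=x^{\mathsf T}M_cx.$$
For $x\ge0$ we have
$$F_c(x)\le|x|^2,\qquad\sum_cF_c(x)=-q\theta|x|^2.\tag{6}$$
Our assumption implies the following fractional statement.

> **(H)** For every colour $c$ and every $x\in[0,1]^V$ with $|x|\ge k$, some $v\in\operatorname{supp}x$ has $(M_cx)_v<0$.

Indeed, a counterexample could be scaled down to have $|x|=k$. It would then satisfy $(W_cx)_v\ge\mu\sqrt k$ on its support. Lemma 7 would give a $k$-set $S$ with $d_c(v,S)\ge\rho_c(k-1)+\nu\sqrt k$ for all $v\in S$, contrary to our assumption.

Set $\tau=\frac14\ln k$. The next lemma is the source of the leading constant.

**Lemma 9.** For each colour $c$ there is a continuous, support-preserving map $\Phi_c:\Delta\to\mathbb R^V_{\ge0}$ such that, for every $x\in\Delta$:

(a) $|\Phi_c(x)|\le k(\tau+1)$;

(b) if $\|\Phi_c(x)\|_\infty\le1$, then $F_c(x)\le k^{3/2}$.

*Proof.* Define
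$$b_v(z)=\big(-(M_cz)_v\big)_++(z_v-1)_+,\qquad\bar b(z)=\frac1k\sum_vz_vb_v(z).$$
Then $\bar b>0$ on $\Delta$. This is immediate if some $z_v>1$, and otherwise it follows from (H). Consider the differential equation
$$\dot z_v=z_v\Big(1-\frac{b_v(z)}{\bar b(z)}\Big),\qquad z(0)=x.$$
The vector field is Lipschitz near the compact set $\Delta$. It is tangent to the hyperplane $\sum_vz_v=k$. The factor $z_v$ ensures that positive coordinates stay positive and zero coordinates stay zero. So the solution exists for all $t\ge0$, stays in $\Delta$, has constant support, and depends continuously on $x$. Put
$$\Phi_c(x)_v=\max_{0\le t\le\tau}z_v(t).$$

Since $\dot z_v\le z_v$, we have $\Phi_c(x)_v\le x_v+\int_0^\tau z_v(t)\,dt$. Summing over $v$ proves (a).

Suppose $\|\Phi_c(x)\|_\infty\le1$. Then, throughout $[0,\tau]$, we have $b_v(z)>0$ only when $(M_cz)_v<0$. Therefore
$$\frac d{dt}F_c(z)=2F_c(z)-\frac2{\bar b(z)}\sum_vz_vb_v(z)(M_cz)_v\ge2F_c(z).$$
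By (6), $F_c(x)\le e^{-2\tau}F_c(z(\tau))\le k^{3/2}$. ∎

The next lemma says that an almost regular fractional set has small positive discrepancy after little mass is removed.

**Lemma 10.** Let $y\in[0,1]^V$ satisfy $\sum_vy_v|(M_cy)_v|\le E$. Then there is a vector $y'$ with $0\le y'\le y$ and $|y-y'|<3k$ such that
$$F_c(u)\le3E\qquad\text{whenever }0\le u\le y'.$$

*Proof.* Drop the subscript $c$. For $i=1,2,3$ in turn, let $s_i$ maximise $F$ on the box $0\le s\le y-\sum_{j<i}s_j$. Decreasing a positive coordinate of $s_i$ cannot increase $F$, so $(Ms_i)_v\ge0$ on $\operatorname{supp}s_i$. By (H), $|s_i|<k$. Put $y'=y-s_1-s_2-s_3$.

Let $0\le u\le y'$. Then $s_i+u$ lies in the box on which $s_i$ is a maximiser, so
$$F(u)+2u^{\mathsf T}Ms_i\le0.\tag{7}$$
Sum this over $i$ and use $|u^{\mathsf T}My|\le E$ to get
$$3F(u)\le2u^{\mathsf T}My'+2E.\tag{8}$$
Taking $u=y'$ gives $F(y')\le2E$.

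Next apply (7) with $t(y'-u)$ in place of $u$, divide by $t$, and let $t\downarrow0$. This gives $(y'-u)^{\mathsf T}Ms_i\le0$. Summing over $i$, we obtain
$$(y'-u)^{\mathsf T}My'\ge(y'-u)^{\mathsf T}My\ge-E.$$
Thus $u^{\mathsf T}My'\le F(y')+E\le3E$. Now (8) gives $3F(u)\le8E$. ∎

### 4.3 Completing the proof of Theorem 1

**Step 1: choosing a point of the simplex.** Let $\sigma(s)=\max\{-1,\min\{1,s\}\}$. For $x\in\Delta$ and a colour $c$, let $y^c(t)$, $0\le t\le1$, solve
$$\dot y_v=y_v\,\sigma\Big(\frac{(M_cy)_v}{\theta k}\Big),\qquad y(0)=x.$$
The solution depends continuously on $x$ and satisfies $x/e\le y^c(t)\le ex$ coordinatewise. Since $s\sigma(s)\ge\max\{0,|s|-1\}$, the function $F_c(y^c(t))$ is nondecreasing, and
$$\frac d{dt}F_c(y^c)\ge2\sum_vy^c_v|(M_cy^c)_v|-2e\theta k^2.\tag{9}$$

Apply Lemma 8 with
$$\phi_c(x)=\Phi_c\Big(\frac{k\,y^c(1)}{|y^c(1)|}\Big),\qquad m_c=\lfloor k(\tau+1)\rfloor\qquad(1\le c\le q),$$
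and with $\phi_0(x)=x$ and $m_0=n-1-qm_1$. Note that $m_0\ge(\Lambda-q-1)k$.

Fix the resulting point $x$. Put $\xi=\|x\|_\infty\ge k/n$ and $L=\{v:x_v=\xi\}$. Then $|L|>m_0$.

**Step 2: almost regularity.** For each colour $c$, the maximum of $\phi_c(x)$ is attained more than $k(\tau+1)$ times. By Lemma 9(a), this maximum is less than $1$. Lemma 9(b) now gives
$$F_c(x)\le F_c(y^c(1))\le e^2k^{3/2}\le8\theta k^2.$$
This holds for all colours at the same point $x$. So (6) gives $F_c(x)\ge-(9q-8)\theta k^2$, and therefore
$$F_c(y^c(1))-F_c(y^c(0))\le9q\theta k^2.$$
By (9) and the mean value theorem, at some time $t_c\in[0,1]$ we have
$$\sum_vy^c_v|(M_cy^c)_v|\le\Big(\frac92q+e\Big)\theta k^2\le6q\theta k^2.$$
Put $\hat y^c=y^c(t_c)/(e\xi)$. This vector lies in $[0,1]^V$, is at least $e^{-2}>\frac18$ on $L$, and satisfies
$$\sum_v\hat y^c_v|(M_c\hat y^c)_v|\le\frac{6q\theta k^2}{e^2\xi^2}\le q\theta n^2.$$

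**Step 3: a large set of small discrepancy.** For each colour $c$, apply Lemma 10 to $\hat y^c$ with $E=q\theta n^2$. The resulting vector is less than $\frac1{16}$ on at most $48k$ vertices of $L$. Delete these vertices, for every colour. We obtain a set $U\subseteq L$ with
$$|U|\ge(\Lambda-49q-1)k.$$
For every $S\subseteq U$ and every colour $c$,
$$2D_c(S)=256\,F_c(\mathbf 1_S/16)+\theta|S|^2\le769\,q\theta n^2.$$
Hence $f_{2\theta}(U)\le\Gamma\cdot2\theta k^2$, where $\Gamma=200q(n/k)^2$.

**Step 4: the contradiction.** We have
$$\ln\Gamma\le2\ln\ln k+2\ln\Lambda+O(1),\qquad e^{C_1(2\mu)^2}=O\big(e^{8C_1\nu^2}\big),$$
with implied constants independent of $C$. For $C$ sufficiently large, the definition of $\Lambda$ therefore gives
$$|U|\ge C_1k\ln\Gamma+ke^{C_1(2\mu)^2}.$$
Also $2\mu\le\gamma_1\sqrt k$, because $\gamma\le\gamma_1/4$ and $k$ is large. Proposition 6, applied with $2\mu$ in place of $\mu$, gives a $2\theta$-full set $S$ with $|S|\ge k$. In its colour $c$, every $v\in S$ satisfies
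$$(M_c\mathbf 1_S)_v\ge2\theta(|S|-1)-\theta|S|\ge0.$$
This contradicts (H) and proves Theorem 1. ∎

## 5. What remains open

For $r\ge3$, Theorem 2 determines the order of $R_r(k,0)$ but not its leading constant. It is natural to ask whether the constant $q(r-1)/(2r)$ in the lower bound is correct, as it is for $r=2$. Our upper bound for $r\ge3$ concerns sets of size at least $k$, and we do not prove the corresponding bound for size exactly $k$.
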